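\documentclass[12pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{teo}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{defi}{Definition}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\M}{\mathcal M}
\newcommand{\X}{\mathcal X}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ve}{\varepsilon}

\begin{document}
\title[Eigenfunctions of Pucci's operator]{Exponentially many eigenfunctions for Pucci's operator in the disk}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The radial eigenfunctions of Pucci's maximal operator in a ball form two sequences, classified by their zeros. We show that in the disk they are a negligible part of all the eigenfunctions. If the ellipticity ratio is large, there are at least $e^{c\sqrt\mu}$ geometrically distinct eigenfunctions with eigenvalue below $\mu$, so that Weyl's law fails exponentially. For every ratio greater than one there are at least $c\mu$.
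\end{abstract}
\maketitle

\section{Introduction}

Bifurcation and multiplicity results for an elliptic equation rest on a description of its eigenfunctions. For fully nonlinear equations the model problem is
\begin{equation}\label{E}
\M^+_{\lambda,\Lambda}(D^2u)+\mu u=0\quad\mbox{in }\Omega,\qquad u=0\quad\mbox{on }\partial\Omega,
\end{equation}
where $\M^+_{\lambda,\Lambda}(H)=\max\{\tr(AH):\lambda I\le A\le\Lambda I\}$ is Pucci's maximal operator.

Eigenfunctions of one sign are well understood, for \eqref{E} and for general homogeneous operators, through the work of Lions \cite{L}, Quaas and Sirakov \cite{QS} and Armstrong \cite{A}. Those that change sign have been constructed under radial symmetry. Busca, Esteban and Quaas \cite{BEQ} found all the radial eigenpairs of \eqref{E} in a ball. Esteban, Felmer and Quaas \cite{EFQ}, and then Ikoma and Ishii \cite{II}, did the same for general radially invariant operators. The outcome is a Sturm--Liouville picture, with two eigenfunctions for each number of zeros. Birindelli, Leoni and Pacella \cite{BLP} obtained lower bounds for the remaining eigenvalues and restrictions on their possible eigenfunctions. These works leave open how large the nonradial spectrum is, and whether it resembles that of the Laplacian.

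The purpose of this article is to show that, already in the disk, it can be incomparably larger. For the $p$-Laplacian, eigenvalues outside the Ljusternik--Schnirelmann sequence were found by Bobkov \cite{B}, and exponentially large spectra on graphs by Colbrook \cite{C}. Our construction is of a different kind, and \eqref{E} has no known variational structure.

Let $\Omega$ be the unit disk, with polar coordinates $(r,\theta)$. We normalize $\lambda=1$ and write
$$K=\Lambda>1,\qquad s=\sqrt K,\qquad T=\pi(1+s).$$
We identify two eigenpairs $(\mu,u)$ and $(\mu,\tilde u)$ if $\tilde u=c\,u\circ O$ with $c\ne0$ and $O\in O(2)$. Let $\mathcal N(\mu)\le\infty$ be the number of classes with eigenvalue at most $\mu$. For the Laplacian each eigenspace is a single class \cite[\S15.28]{Wa}, and Weyl's law gives $\mathcal N(\mu)\sim\mu/8$. We call $u$ \emph{$k$-symmetric} if it is even and $2\pi/k$-periodic in $\theta$, and we set
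$$u_k(r)=\int_0^{2\pi}u(r,\theta)\cos k\theta\,d\theta .$$
Our main theorem is the following.

\begin{teo}\label{T1}
There is $K_0$ such that for each $K\ge K_0$ there are constants $c,C,R_0>0$ and $0<\xi'<\xi''<2\xi'$ with the following property. Let $R\ge R_0$, let $k\in[\xi'R,\xi''R]$ be an integer, and let $n=\lfloor cR\rfloor$. For every $\sigma\in\{-1,1\}^n$, problem \eqref{E} has a $k$-symmetric solution $u\in C^2(\overline\Omega)$ with $|\sqrt\mu-R|\le C$ and
$$\sigma_j\,u_k(1-jT/R)>0,\qquad j=1,\dots,n.$$
Consequently, for some $c'>0$ and all large $\mu$,
$$\mathcal N(\mu)\ge e^{c'\sqrt\mu}.$$
Moreover, for large $R$ the eigenfunctions with $|\sqrt\mu-R|\le C$ span a space of dimension at least $c'R^2$.
\end{teo}

For the Laplacian the last dimension is $O(R)$, so Weyl's bounds also fail when multiplicity is measured linearly. Our second theorem holds for every ellipticity ratio. Put
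$$\xi_1=\frac2{1+s},\qquad \xi_2=\Big(\frac{K+1}2-\frac{4(K-1)^2}{\pi^2(K+1)}\Big)^{-1/2}.$$
Then $\xi_1<\xi_2$, because
$$\xi_1^{-2}-\xi_2^{-2}=(s-1)^2\Big(\frac{4(s+1)^2}{\pi^2(s^2+1)}-\frac14\Big)>0.$$

\begin{teo}\label{T2}
Let $K>1$ and let $I\subset(\xi_1,\xi_2)$ be a compact interval. There are $C,R_0>0$ such that, for each $R\ge R_0$ and each integer $k$ with $k/R\in I$, problem \eqref{E} has a nonradial $k$-symmetric solution $u\in C^2(\overline\Omega)$ with $|\sqrt\mu-R|\le C$ and $u_\theta\le0$ for $0<\theta<\pi/k$. Consequently $\mathcal N(\mu)\ge c\mu$ for some $c>0$ and all large $\mu$.
\end{teo}

Replacing $u$ by $-u$ gives the same results for $\M^-_{\lambda,\Lambda}$. Both theorems count eigenvalues with multiplicity; we do not prove that the eigenvalues obtained for a given $R$ are distinct. The method is specific to the disk, and we do not know whether the exponential bound holds for every $K>1$.

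Let us describe the mechanism informally. Dilate the disk to radius $R\approx\sqrt\mu$. Far from the origin a radial eigenfunction is close to a multiple of a periodic wave $\psi(r-R)$, and the angular eigenvalue of its Hessian is of order $1/R$. Pucci's operator is not differentiable at singular matrices. Hence an angular ripple of relative size $1/R$ already changes the coefficients of the linearized equation by an amount of order one. With $t=r-R$, $y=k\theta$ and $\xi=k/R$, the derivative $p=u_\theta$ formally solves
\begin{equation}\label{lim}
a(t)\,p_{tt}+\xi\,\partial_y\, m\big(\psi'(t)+\xi p_y\big)+p=0,\qquad p|_{y=0,\pi}=0,
\end{equation}
where $m(z)=Kz^+-z^-$ and $a(t)\in\{1,K\}$. For suitable $\xi$ this scalar equation is bistable: small ripples grow and large ones decay. For large $K$ the rings where $\psi'>0$ damp ripples so strongly that each ring between them can choose the sign of its ripple independently.

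The proof has two steps. First we show, by Schauder's theorem, that barriers for \eqref{lim} produce exact eigenfunctions. The angular mean of $u$ is handled by shooting with Pr\"ufer variables, and $u_\theta$ by the maximum principle. Then we construct the barriers explicitly. Differential inequalities for $u_\theta$ were used for Pucci's operator in \cite{BLP}, and cones of angularly monotone functions for semilinear problems in \cite{D,BCNW}. The principle that weakly coupled bistable cells have many stable states goes back to Matano \cite{M} and Keener \cite{Ke}; here the cells are created by the solution itself.

Section \ref{S2} contains preliminaries. Sections \ref{S3} and \ref{S4} treat the radial and the angular part of the problem. The fixed point argument is in Section \ref{S5}, and the theorems are proved in Section \ref{S6}.

\section{Preliminaries}\label{S2}

Write $F=\M^+_{1,K}$, so that $F(H)=m(e_1)+m(e_2)$, where $e_1,e_2$ are the eigenvalues of $H$. A matrix $I\le A\le KI$ is \emph{optimal} for $H$ if $\tr(AH)=F(H)$. Such a matrix acts as multiplication by $K$ on eigenvectors of $H$ with positive eigenvalue, and as the identity on those with negative eigenvalue. In the frame $(e_r,e_\theta)$ the entries of $H=D^2u$ are
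\begin{equation}\label{polar}
H_{11}=u_{rr},\qquad H_{12}=\Big(\frac{u_\theta}r\Big)_r,\qquad H_{22}=\frac{u_r}r+\frac{u_{\theta\theta}}{r^2}.
\end{equation}

We use three standard facts about the disk $B_R$, $R\ge1$. Here $U_d=B_d(x)\cap B_R$ with $x\in\overline{B_R}$, and $\alpha\in(0,1)$ and $C$ depend only on $K$.
\begin{itemize}
\item[(R1)] For $c\ge0$ and $z\in C(\overline{B_R})$, the equation $F(D^2w)-cw=z$ with constant boundary data has a unique solution. It belongs to $W^{2,q}(B_R)$ for all $q<\infty$, with the corresponding estimate, and the comparison principle holds in this class \cite{CC,Wi}.
\item[(R2)] If $F(D^2w)-w=z$, $w=0$ on $\partial B_R$ and $z$ is Lipschitz, then $\|w\|_{C^{2,\alpha}(U_1)}\le C(\|w\|_{L^\infty(U_2)}+\|z\|_{C^{0,1}(U_2)})$; see \cite{CC,SS}.
\item[(R3)] If $w\in C^2(\overline{B_R})$ vanishes on $\partial B_R$, $A(x)$ is measurable, $I\le A\le KI$ and $0<d\le R$, then
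$$d\|\nabla w\|_{L^\infty(U_d)}+d^{1+\alpha}[\nabla w]_{\alpha,U_d}\le C\sup_{U_{2d}}\big(|w|+d^2|\tr(AD^2w)|\big).$$
This combines Nirenberg's planar estimate with Krylov's boundary estimate \cite[Theorems 12.4 and 9.31]{GT}; see also \cite{SS}.
\end{itemize}

Let $\psi$ be the $T$-periodic $C^2$ function equal to $-\sin t$ on $[-\pi,0]$ and to $-s\sin(t/s)$ on $[0,s\pi]$. Then
\begin{equation}\label{psi}
m(\psi'')+\psi=0,\qquad \psi'^2-\psi\psi''=1,\qquad |\psi|\le s,\qquad |\psi'|,|\psi''|\le1 .
\end{equation}
Set $a(t)=1$ where $\psi>0$ and $a(t)=K$ where $\psi<0$, so that $\psi''=-\psi/a$.

Fix $\xi>0$. We need two kinds of strict supersolutions of \eqref{lim}.

\begin{defi}
A \emph{profile} is a continuous concave function $P:[0,\pi]\to(0,1]$, piecewise $C^2$ with at most one corner, for which there are $\vartheta>1$ and $\iota>0$ such that at every other point one of the following holds:
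$$\mbox{(a) }\ \xi^2P''\le-\vartheta P;\qquad\qquad \mbox{(b) }\ K\xi^2P''\le-\vartheta P\ \mbox{ and }\ P'\ge\iota .$$
\end{defi}

\begin{defi}
A \emph{barrier} is a continuous function $Q$ on a rectangle $\mathcal R=[t_-,t_+]\times[0,\pi]$, positive on $\partial\mathcal R$, with the following properties.
\begin{itemize}
\item[(i)] There are finitely many $t^i\in(t_-,t_+)$, including the zeros of $\psi$ in this interval, such that $Q$ is $C^2$ on each closed piece cut out by the lines $t=t^i$, and $Q_t(t^i+,y)\le Q_t(t^i-,y)$.
\item[(ii)] For some $c_Q>0$, at all interior points off these lines,
$$\mathcal L_bQ:=aQ_{tt}+b\xi^2Q_{yy}+Q\le-c_Q$$
for every \emph{admissible} $b$. This means $b=K$ if $\psi'+\xi Q_y>0$, $b=1$ if $\psi'+\xi Q_y<0$, and any $b\in[1,K]$ otherwise.
\end{itemize}
\end{defi}

In Sections \ref{S3}--\ref{S5} we fix a profile $P$ and a number
\begin{equation}\label{M}
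M\ge 6s/(\iota\xi).
\end{equation}
Three more constants will be chosen, in this order: $G$, then $L$, then a small $\delta>0$. We always assume
\begin{equation}\label{Rk}
R\ge1/\delta,\qquad k\in\mathbb N,\qquad |k/R-\xi|\le\delta .
\end{equation}

For a function $h$ on $B_R$ we write $h(r,\theta)=(r/R)^2\hat h(r,y)$, with $y=k\theta$. Let $\X$ be the set of triples $(h,g,\tau)\in C(\overline{B_R})\times C[0,R]\times\R$ such that $h$ is odd and $2\pi/k$-periodic in $\theta$ and
\begin{gather}
\operatorname{Lip}(h)\le G,\qquad \|g\|_\infty\le G/R,\qquad |\tau|\le L,\notag\\
-MP(\pi-y)\le\hat h(r,y)\le MP(y)\qquad(0<r\le R,\ 0\le y\le\pi).\label{X}
\end{gather}
We put $\nu=1+\tau/R$ and take $\delta$ so small that $\nu\in(0,2]$. At a fixed point $\nu$ will be the eigenvalue in $B_R$, $h$ a normalized angular derivative, and $g$ the effect of the ripples on the angular mean.

The symbol $o(1)$ denotes a quantity that tends to zero with $\delta$, uniformly in \eqref{Rk} and in $\X$. Unless stated otherwise, constants may depend on $K,\xi,P,M,G,L$, but not on $\delta$, $R$, $k$ or the triple.

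\section{The radial part}\label{S3}

Given $(g,\tau)$, we construct a radial function $v$ by integrating inwards from the boundary. With $\psi$ and its derivatives evaluated at $\Theta$, let
$$\zeta=-\frac\tau R\psi-\frac{m(\psi')}r+g(r),\qquad \beta=m^{-1}(-\psi+\zeta)-m^{-1}(-\psi),$$
and solve on $[1,R]$
\begin{equation}\label{pruf}
\Theta'=1-\beta\psi,\qquad E'=\beta\psi'E,\qquad \Theta(R)=0,\quad E(R)=1 .
\end{equation}
Since $|\beta|\le|\zeta|\le K/r+(Ls+G)/R$, there is $C_1\ge1$ with
\begin{equation}\label{slow}
|E'|/E+|\Theta'-1|\le C_1/r .
\end{equation}
Extend $E$ as a constant to $[0,1]$ and to $[R,\infty)$. Put $v=E\psi(\Theta)$ on $[1,R]$. By \eqref{psi}, $v'=E\psi'$ and $v''=E(\psi''+\beta)$. Hence $v(R)=0$, and in $B_R\setminus B_1$
\begin{equation}\label{veq}
F(D^2v)+\nu v=Eg .
\end{equation}

In $B_1$ we let $v$ be the solution of \eqref{veq} with boundary value $v(1)$. To obtain it, send $v$ to the solution $w$ of $F(D^2w)=Eg-\nu v$ with that boundary value. Comparison with multiples of $(1-r^2)/4$ shows that this map is a contraction in $C(\overline{B_1})$, with constant $\nu/4\le1/2$. Its fixed point is radial and satisfies $|v|\le CE(1)$. By (R1) it depends continuously on $(g,\tau)$ in $C^1(\overline{B_1})$. The same comparison shows that
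\begin{equation}\label{inner}
v(1)=0\ \Longrightarrow\ |v|\le\tfrac12E(1)\|g\|_\infty(1-r^2)\ \Longrightarrow\ |v'(1-)|\le E(1)G/R .
\end{equation}

The derivative of $v$ may jump at $r=1$. The next lemma will allow us to remove the jump by adjusting $\tau$.

\begin{lemma}\label{shoot}
Given $G$, there is $L$ such that for small $\delta$ there is a continuous function $\mathcal D(g,\tau)$ with $\mathcal D(g,\pm L)=\mp1/2$, which vanishes only if $v'(1+)=v'(1-)$.
\end{lemma}

\begin{proof}
If $|\psi|\ge|\zeta|$, then $\beta\psi=-\zeta\psi''$. Otherwise both sides are bounded by $\zeta^2$. Therefore
$$\Theta'=1+\frac\tau R|\psi\psi''|-\frac{m(\psi')\psi''}r+g\psi''+\mathcal E,\qquad|\mathcal E|\le2\zeta^2 .$$
We integrate over $[1,R]$. The function $|\psi\psi''|$ has mean $1/2$ over a period, so by \eqref{slow} the second term contributes $\tau/2+o(1)$. The last two contribute at most $G+C(K)+o(1)$ in absolute value. For the third, let $\mathsf M$ be a primitive of $m$ with $\mathsf M(0)=0$. Then
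$$m(\psi')\psi''=\frac d{dr}\mathsf M(\psi'(\Theta))+m(\psi')\psi''\beta\psi ,$$
and an integration by parts bounds its contribution by $C(K)+o(1)$. Thus, with $C_0$ depending only on $K$,
$$|\Theta(1)+R+\tau/2|\le C_0+G .$$
Take $L=2(C_0+G+2T)$. Choose $t_1\in T\mathbb Z\cap[-R-T,-R]$ and put $t_2=t_1+s\pi$. Then $\Theta(1)<t_1$ if $\tau=L$, and $\Theta(1)>t_2$ if $\tau=-L$.

Let $\mathcal J=(v'(1+)-v'(1-))/E(1)$. We have $\psi(t_1)=\psi(t_2)=0$, $\psi'(t_1)=-1$ and $\psi'(t_2)=1$. By \eqref{inner}, $\mathcal J\le-1/2$ if $\Theta(1)=t_1$, and $\mathcal J\ge1/2$ if $\Theta(1)=t_2$. Define $\mathcal D=-1/2$ if $\Theta(1)\le t_1$ and $\mathcal D=1/2$ if $\Theta(1)\ge t_2$. In between, let $\mathcal D$ be the point of $[-1/2,1/2]$ nearest to $\mathcal J$.
\end{proof}

The ripples will be measured against a smooth version of the amplitude $E$. Fix a smooth probability density $\varrho$ supported in $(0,C_1^{-1}\log2)$, and put
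$$\tilde E(r)=\int E(re^z)\varrho(z)\,dz,\qquad W(r)=(r/R)^2\tilde E(r).$$
Then $\tilde E$ is constant near $0$, $\tilde E(R)=1$, and by \eqref{slow}
\begin{equation}\label{Et}
E/2\le\tilde E\le2E,\qquad |r\tilde E'|+|r^2\tilde E''|\le C\tilde E .
\end{equation}
The second bound also holds for $W$.

\section{The angular part}\label{S4}

Given $(h,g,\tau)\in\X$, set $f=\tilde Eh=W\hat h$. Its primitive in $\theta$ with zero mean on circles is
$$Jf(r,\theta)=\frac k{2\pi}\int_0^{2\pi/k}\Big(\theta'-\frac\pi k\Big)f(r,\theta+\theta')\,d\theta' .$$
We have $Jf=\tilde EJh$ and $\|Jh\|_\infty+\operatorname{Lip}(Jh)\le C/k$. The function $z=v+Jf$ is Lipschitz and $k$-symmetric, and $z_\theta=f$. Let $u\in C^{2,\alpha}(\overline{B_R})$ solve
\begin{equation}\label{ueq}
F(D^2u)-u=-(1+\nu)z\quad\mbox{in }B_R,\qquad u=0\quad\mbox{on }\partial B_R .
\end{equation}
By uniqueness $u$ is $k$-symmetric. Thus $p=u_\theta$ vanishes on the boundary of the sector $\Sigma=\{0<r<R,\ 0<\theta<\pi/k\}$. Denoting means over circles by a bar, we define
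\begin{equation}\label{star}
h^*=p/\tilde E,\qquad g^*=\Big(F(D^2\bar u)-\overline{F(D^2u)}\Big)\Big/E .
\end{equation}
We write $\hat p=p/W$, as a function of $(r,y)$, so that $\hat p=\widehat{h^*}$.

Rotation by $\pi/k$ preserves $\X$ and commutes with this construction. It replaces $\hat h(r,y)$ by $-\hat h(r,\pi-y)$, and likewise for $\hat p$. Every upper bound for $\hat p$ proved below therefore yields a lower bound.

We first show that away from the origin $u$ is close to the one-dimensional wave.

\begin{lemma}\label{wave}
Uniformly for $R/s\le r\le R$,
$$\nabla u=E\big(\psi'(\Theta)e_r+o(1)\big),\qquad D^2u=E\big(\psi''(\Theta)\,e_r\otimes e_r+o(1)\big).$$
\end{lemma}

\begin{proof}
Consider a sequence with $\delta\to0$, and points of radius $r_0\in[R/s,R]$. Use Cartesian coordinates centered at the point, with the first axis along $e_r$. The function
$$\Gamma(x)=\cosh(x_1/2s)+\cosh(x_2/2s)$$
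satisfies $F(D^2\Gamma)=\Gamma/4$. By \eqref{slow}, $E(r)\le E(r_0)(1+|r-r_0|)^{C_1}$. Hence $|z|\le CE(r_0)\Gamma$, and by comparison $|u|\le CE(r_0)\Gamma$.

Along a subsequence, $\Theta(r_0)\to\Theta_0$ modulo $T$, and the disks converge to $\R^2$ or to a half-plane $\{x_1<d\}$. In the second case $\psi(\Theta_0+d)=0$, because $\Theta(R)=0$. The functions $z/E(r_0)$ have locally bounded Lipschitz norms and converge to $\Psi(x)=\psi(\Theta_0+x_1)$. By (R2), a further subsequence of $u/E(r_0)$ converges, locally in $C^2$ up to the boundary, to a solution of
$$F(D^2u_\infty)-u_\infty=-2\Psi .$$
It satisfies $|u_\infty|\le C\Gamma$ and vanishes on the boundary, if there is one.

The function $\Psi$ solves the same problem. So $w=\pm(u_\infty-\Psi)$ satisfies $F(D^2w)\ge w$. The function $\Gamma(2x)$ solves $F(D^2\cdot)=\cdot$ and grows faster than $\Gamma$. By the maximum principle $w\le\ve\Gamma(2x)$ for all $\ve>0$. Thus $u_\infty=\Psi$, which proves the lemma.
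\end{proof}

For $\eta>0$ let $u^\eta(r,\theta)=u(r,\theta+\eta)$ and $p_\eta=(u^\eta-u)/\eta$. Define $f_\eta$ from $z$ in the same way. Then $p_\eta\to p$ in $C^1$, $f_\eta\to f$ uniformly, and
\begin{equation}\label{dq}
\frac{F(D^2u^\eta)-F(D^2u)}\eta=p_\eta-(1+\nu)f_\eta .
\end{equation}

\begin{lemma}\label{touch}
Suppose that $\phi$ is $C^2$ near $x_0\in B_R$ and that $p-\phi$ has a local maximum at $x_0$. Then, for some $A$ optimal for $D^2u(x_0)$,
$$\tr(AD^2\phi)\ge p-(1+\nu)f\quad\mbox{at }x_0 .$$
\end{lemma}

\begin{proof}
Adding $|x-x_0|^4$ to $\phi$, we may assume that the maximum is strict. Then $p_\eta-\phi$ has local maxima at points $x_\eta\to x_0$. If $A_\eta$ is optimal for $D^2u^\eta(x_\eta)$, the left side of \eqref{dq} at $x_\eta$ is at most $\tr(A_\eta D^2p_\eta)\le\tr(A_\eta D^2\phi)$. Let $\eta\to0$, using $u\in C^2$.
\end{proof}

\begin{lemma}\label{global}
For small $\delta$, the function $\hat p$ satisfies the bounds \eqref{X}. If $\hat h\le0$ for $0\le y\le\pi$, then $\hat p\le0$ there.
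\end{lemma}

\begin{proof}
The last assertion follows from Lemma \ref{touch} with $\phi=0$. For the first, let $\phi=MW(r)P(k\theta)$, and suppose that $p-\phi$ has a positive maximum in $\overline\Sigma$. It is attained inside $\Sigma$, and not at the corner of $P$, since $p$ is $C^1$. As $f\le\phi<p$ at this point, Lemma \ref{touch} gives $\tr(AD^2\phi)+\nu\phi>0$. By \eqref{polar} and \eqref{Et} this reads
\begin{equation}\label{contra}
\frac{k^2}{r^2}\big(A_{22}P''+O(1/k)\big)+\nu P>0 .
\end{equation}
We have $A_{22}\ge1$, $k/r\ge\xi-\delta$, $\nu=1+o(1)$ and $\min P>0$. So \eqref{contra} is impossible in case (a). It is also impossible in case (b) if $r\le R/s$, since then $k^2/r^2\ge K(\xi-\delta)^2$.

There remains case (b) with $r\ge R/s$. Let $H=D^2u$. At the maximum point $\nabla p=\nabla\phi$, so Lemma \ref{wave}, \eqref{Et} and \eqref{M} give
\begin{align*}
rH_{22}&=u_r+\frac krMWP'\ge E\Big(-1+\frac{M\iota\xi}{2s}-o(1)\Big)\ge E,\\
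rH_{12}&=\phi_r-\frac{u_\theta}r=o(1)E .
\end{align*}
If $w$ is a unit eigenvector of $H$ with eigenvalue $e\le0$, then $(H_{22}-e)w_2=-H_{12}w_1$, and so $w_2=o(1)$. Thus $e_\theta$ is within $o(1)$ of the positive eigenspace of $H$. Hence $A_{22}=K-o(1)$, and again \eqref{contra} is impossible.
\end{proof}

It is essential that the constant in the next lemma does not depend on $G$ or $L$.

\begin{lemma}\label{est}
There is $G_1$, depending only on $K,\xi,M$, such that for small $\delta$
$$\operatorname{Lip}(h^*)\le G_1,\qquad \|g^*\|_\infty\le G_1/R .$$
Moreover, $\hat p$ is bounded in $C^{1,\alpha}$ on $[(1-\delta)R,R]\times[0,\pi]$.
\end{lemma}

\begin{proof}
In this proof $C'$ denotes constants depending only on $K,\xi,M$. By Lemma \ref{global}, the functions $p,f,p_\eta,f_\eta$ are bounded by $MW$ in absolute value. The left side of \eqref{dq} equals $\tr(AD^2p_\eta)$ for some measurable $I\le A\le KI$. Apply (R3) at a point of radius $r>0$, with $d=r/k\le2/\xi$. By \eqref{Et}, $W=(1+o(1))W(r)$ on $U_{2d}$. Letting $\eta\to0$ we obtain
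\begin{equation}\label{grad}
d\|\nabla p\|_{L^\infty(U_d)}+d^{1+\alpha}[\nabla p]_{\alpha,U_d}\le C'W(r).
\end{equation}
This gives the last assertion, and also $|\nabla h^*|\le C'rk/R^2+o(1)\le C'$.

Let $H=D^2u$, in the polar frame. Note that $Wk/r^2$ and $W/k$ are at most $C'E/R$. By \eqref{polar}, \eqref{grad} and periodicity, $H_{12}$ and $H_{22}$ oscillate by at most $C'E/R$ on each circle. So does $F(H)=u-(1+\nu)z$, whose $\theta$-derivative is bounded by $4MW$. Now $F$ is Lipschitz and increases in $H_{11}$ with slope at least one. Therefore $H_{11}$ also oscillates by at most $C'E/R$. The polar entries of $D^2\bar u$ are the means of those of $H$, and we conclude that $|g^*|\le C'/R$.
\end{proof}

Finally we show that barriers are respected near the boundary of the disk. Given a barrier $Q$, call an integer $j$ a \emph{site} if
$$R-jT+[t_-,t_+]\subset[(1-\delta)R,R],$$
and write $\hat h_j(t,y)=\hat h(R-jT+t,y)$, and similarly $\hat p_j$.

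\begin{lemma}\label{local}
Let $P_0=0$ or $P_0=MP$, and let $Q$ be a barrier with $Q(t_\pm,y)>P_0(y)$. For small $\delta$, the following holds at every site $j$. If $\hat h\le P_0$ on $(0,R]\times[0,\pi]$ and $\hat h_j\le Q$ on $\mathcal R$, then $\hat p_j\le Q$ on $\mathcal R$.
\end{lemma}

\begin{proof}
Let $Q^\ve=Q-\ve\sum_i|t-t^i|$. Fix $\ve>0$ so small that $Q^\ve\ge Q-c_Q/2$, $Q^\ve>P_0$ for $t=t_\pm$, and $Q^\ve>0$ for $y=0,\pi$.

Suppose the conclusion fails along a sequence with $\delta\to0$. Then $\ell=\max_{\mathcal R}(\hat p_j-Q^\ve)>0$. By Lemma \ref{est} we may assume that $\hat p_j\to\hat p_\infty$ in $C^1(\mathcal R)$. We may also assume that the maximum points converge to a point $(t_*,y_*)$, where $\hat p_\infty-Q^\ve$ has a nonnegative maximum. This point is interior, because $\hat p\le P_0$ by Lemma \ref{global} and $\hat p=0$ for $y=0,\pi$. It is not on a line $t=t^i$, where $Q^\ve$ has a strictly concave corner. In particular $\psi''(t_*)\ne0$.

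For $(1-\delta)R\le r\le R$, \eqref{slow} and \eqref{Et} give
$$E,W=1+o(1),\qquad W',W''=o(1),\qquad\Theta(r)=r-R+o(1).$$
Let $H=D^2u$ at the maximum point. By Lemma \ref{wave}, \eqref{polar} and \eqref{grad},
$$H_{11}\to\psi''(t_*),\qquad H_{12}=O(1/R),\qquad rH_{22}\to\psi'(t_*)+\xi Q_y(t_*,y_*).$$
So the eigenvectors of $H$ tend to $e_r$ and $e_\theta$. The first eigenvalue $e_1$ tends to $\psi''(t_*)$, and the second satisfies
$$re_2=r\det H/e_1\to\psi'(t_*)+\xi Q_y(t_*,y_*).$$
Hence any choice of optimal matrices converges, along a subsequence, to $\operatorname{diag}(a(t_*),b)$ with $b$ admissible at $(t_*,y_*)$.

Apply Lemma \ref{touch} with $\phi=W(Q^\ve+\ell)$. It gives
$$\tr(AD^2\phi)/W\ge Q^\ve-(1+\nu)Q .$$
In the limit $\mathcal L_bQ\ge-c_Q/2$ at $(t_*,y_*)$, a contradiction.
\end{proof}

\section{From barriers to eigenfunctions}\label{S5}

We now put the two parts together.

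\begin{prop}\label{fix}
Let $P$ be a profile, let $M$ satisfy \eqref{M}, and let $P_0=0$ or $P_0=MP$. Let $Q$ be a barrier with
$$Q(t_\pm,y)>P_0(y),\qquad Q(t,y)\ge-MP(\pi-y).$$
There are $L$ and $\delta\in(0,\xi/3)$ such that the following holds under \eqref{Rk}. Let $S_+,S_-$ be disjoint sets of sites whose rectangles do not overlap, with $S_-=\emptyset$ if $P_0=0$. Then there are $\nu$, with $|\nu-1|\le L/R$, and a $k$-symmetric solution $u\in C^2(\overline{B_R})$ of
$$F(D^2u)+\nu u=0\quad\mbox{in }B_R,\qquad u=0\quad\mbox{on }\partial B_R,$$
such that $u_\theta=W(r)\hat p(r,k\theta)$ with $W>0$ for $r>0$, and, for $0\le y\le\pi$,
\begin{equation}\label{pattern}
\hat p\le P_0,\qquad \hat p_j\le Q\ \ (j\in S_+),\qquad \hat p_j(t,y)\ge-Q(t,\pi-y)\ \ (j\in S_-).
\end{equation}
\end{prop}

\begin{proof}
Let $\X_0$ be the set of triples in $\X$ for which $\hat h$ satisfies \eqref{pattern}. It is closed and convex. Consider the function $\hat h$ equal to $\min\{Q,0\}$ on the rectangles of $S_+$, to $-\min\{Q(t,\pi-y),0\}$ on those of $S_-$, and to zero elsewhere. It satisfies \eqref{X} and \eqref{pattern}. Since $Q>0$ on $\partial\mathcal R$, the corresponding $h$ has Lipschitz constant at most some $G_0=G_0(Q,\xi)$. Fix $G=\max\{G_0,G_1\}$, so that $\X_0\ne\emptyset$. Then fix $L$ by Lemma \ref{shoot}, and take $\delta$ small enough for all the preceding lemmas.

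Let $\tau^*$ be the point of $[-L,L]$ nearest to $\tau+\mathcal D(g,\tau)$. By Lemmas \ref{global}, \ref{est} and \ref{local}, and the rotation by $\pi/k$, the map
$$(h,g,\tau)\mapsto(h^*,g^*,\tau^*)$$
sends $\X_0$ into itself. For fixed $R$, the functions $E,\tilde E,z$ depend continuously on the triple in the uniform norm and have bounded Lipschitz norms. Also $E$ and $\tilde E$ are bounded away from zero. By comparison and (R2), $u$ depends continuously on the triple in $C^2(\overline{B_R})$ and is bounded in $C^{2,\alpha}(\overline{B_R})$. The map is therefore continuous and compact, and Schauder's theorem gives a fixed point.

At this point $\tau^*=\tau$ forces $\mathcal D=0$, by Lemma \ref{shoot}. So $v'$ does not jump, $v\in W^{2,q}(B_R)$, and \eqref{veq} holds almost everywhere in $B_R$. Averaging \eqref{ueq} and using $g^*=g$, we find that $\bar u$ and $v$ both solve
$$F(D^2w)-w=Eg-(1+\nu)v\quad\mbox{in }B_R,\qquad w=0\quad\mbox{on }\partial B_R .$$
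Hence $\bar u=v$, and in particular $u\not\equiv0$. Since $h^*=h$, we also have $u_\theta=f$. Thus $u=v+Jf=z$, and \eqref{ueq} becomes $F(D^2u)+\nu u=0$.
\end{proof}

The function $u(Rx)$ solves \eqref{E} with $\mu=\nu R^2$, so that $|\sqrt\mu-R|\le L$. Integrating by parts in $\theta$, we also have in $B_R$
\begin{equation}\label{four}
u_k(r)=-\frac{2W(r)}k\int_0^\pi\hat p(r,y)\sin y\,dy .
\end{equation}

\section{Construction of the barriers}\label{S6}

On the period $[-\pi,s\pi]$ we use the variable $\chi\in[-\pi,\pi]$ given by $\chi=t$ for $t\le0$ and $\chi=t/s$ for $t\ge0$. Then
$$\psi'=-\cos\chi,\qquad a\,\partial_t^2=\partial_\chi^2\quad(\chi\ne0).$$

\begin{proof}[Proof of Theorem \ref{T1}]
Put $\kappa=s^{1/4}$ and $\xi=\kappa^{-3}/2$, so that $4K\xi^2=\kappa^2$. All the inequalities below hold once $K$ exceeds an absolute constant $K_0$.

Take $P(y)=\sin((y+1)/4)$. On $[0,\pi]$ we have $P\ge1/5$, $P'\ge1/8$ and $K\xi^2P''=-\kappa^2P/64$. So $P$ is a profile, with $\vartheta=2$ and $\iota=1/8$, and we may take $M=96\kappa^7$.

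Let $\omega=\sqrt{1-4\xi^2}$ and $\chi_\pm=\pi/2\pm1/(2\kappa)$. For $|\chi|\le3$ define
\begin{align*}
\varphi(\chi)&=\begin{cases}\cos\omega\chi,&|\chi|\le\chi_-,\\ \cos(\omega\chi_-)\,e^{-\kappa(|\chi|-\chi_-)},&|\chi|\ge\chi_-,\end{cases}\\
V(\chi)&=\cosh\big(\kappa(|\chi|-\chi_+)^+/10\big),
\end{align*}
and
$$Q=\ve\,V(\chi)P(y)-\varphi(\chi)\sin^2y,\qquad \ve=\frac{\xi^2}{6\kappa}.$$
We check that $Q$ is a barrier on $[-3,3s]\times[0,\pi]$.

The function $Q$ is $C^1$ in $t$ across $\chi=0$ and $|\chi|=\chi_+$. Since $\pi/2-\omega\chi_-=1/(2\kappa)+O(\kappa^{-6})$, we have $\omega\tan(\omega\chi_-)\ge\kappa$. So the corners of $\varphi$ at $\pm\chi_-$ are convex, and (i) holds.

We have $Q_y\ge-1$ everywhere, and $|Q_y|\le2$ for $|\chi|<\chi_+$. Also $2\xi<\sin(1/2\kappa)$. Hence the only admissible value is $b=1$ for $|\chi|<\chi_-$, and $b=K$ for $|\chi|>\chi_+$. From $(\sin^2y)''=2-4\sin^2y$ we get, for all admissible $b$,
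$$\mathcal L_b(\varphi\sin^2y)=\big(\varphi''+(1-4b\xi^2)\varphi\big)\sin^2y+2b\xi^2\varphi\ge2\xi^2\varphi .$$
For $|\chi|>\chi_+$,
$$\mathcal L_K(VP)=\Big(\frac{\kappa^2}{100}-\frac{\kappa^2}{64}+1\Big)VP\le0,$$
so $\mathcal L_KQ\le-2\xi^2\min\varphi$. For $|\chi|<\chi_+$ we have $\mathcal L_b(VP)\le1$ and $\varphi\ge e^{-1}\sin(1/2\kappa)\ge1/(6\kappa)$, so $\mathcal L_bQ\le-\ve$. This proves (ii).

Clearly $Q>0$ for $y=0,\pi$, and $Q\ge-1\ge-MP(\pi-y)$. For $|\chi|=3$,
$$Q\ge\frac\ve5\cosh\frac\kappa{10}-1>M\ge MP,$$
because $M$ and $1/\ve$ are constant multiples of powers of $\kappa$. Finally,
\begin{equation}\label{neg}
\int_0^\pi Q(0,y)\sin y\,dy\le2\ve-\frac43<0 .
\end{equation}

Apply Proposition \ref{fix} with $P_0=MP$, and set $\xi'=\xi-\delta$, $\xi''=\xi+\delta$ and $c=\delta/(2T)$. For large $R$ the integers $1,\dots,n$ are sites. Their rectangles are disjoint, since $3(1+s)<T$. Take $S_\pm=\{j:\sigma_j=\pm1\}$. Then \eqref{pattern}, \eqref{four} and \eqref{neg} give $\sigma_ju_k(R-jT)>0$. Rescaling proves the first assertion.

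If $u$ is even in $\theta$ and $\tilde u=c\,u\circ O$, then $\tilde u_k$ is a constant multiple of $u_k$. So, for fixed $R$ and $k$, each class contains at most two of our $2^n$ eigenfunctions. Therefore $\mathcal N((R+C)^2)\ge2^{n-1}$, which is the exponential bound.

For each $k$, the vectors $(u_k(1-jT/R))_{j\le n}$ meet every open orthant, so they span $\R^n$. If $k'\ne k$ also lies in $[\xi'R,\xi''R]$, then $k'$ does not divide $k$, and $u_k\equiv0$ for every $k'$-symmetric $u$. The dimension of the span is thus at least $n$ times the number of integers in this interval.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
Fix $\xi\in(\xi_1,\xi_2)$ and choose $\omega$ with $1/\xi<\omega<(1+s)/2$. For small $\ve>0$ let
$$P(y)=\sin\big(\ve+\omega\min\{y/s,\ \pi-y\}\big).$$
The argument of the sine is at most $\ve+\omega\pi/(1+s)<\pi/2$. Hence $P$ is a profile with $\vartheta=\omega^2\xi^2$: it satisfies (b) to the left of its corner and (a) to the right.

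For $\eta\ge0$ let $b_\eta(t)=1$ where $\psi'<-\eta$, and $b_\eta(t)=K$ elsewhere. Consider
$$q_\eta(\varphi)=\int\Big(\varphi_t^2-\frac{1-\xi^2b_\eta}a\,\varphi^2\Big)dt .$$
Take the periodic function $\varphi=1-\gamma\psi'=1+\gamma\cos\chi$, with $\gamma=\frac{4(K-1)}{\pi(K+1)}$. Integrating over one period,
\begin{align*}
q_0(\varphi)&=\Big(1+\frac1s\Big)\Big[-\pi+\xi^2\Big(\frac\pi2(K+1)\Big(1+\frac{\gamma^2}2\Big)-2\gamma(K-1)\Big)\Big]\\
&=\pi\Big(1+\frac1s\Big)\Big(\frac{\xi^2}{\xi_2^2}-1\Big)<0 .
\end{align*}
Fix $\eta>0$ for which this integral is still negative. Cutting $\varphi$ off after many periods, we find an interval $[t_-,t_+]$ on which $q_\eta$ takes a negative value on $H^1_0$. The first Dirichlet eigenfunction $\varphi_0>0$ on this interval then satisfies
$$a\varphi_0''+(1-\xi^2b_\eta)\varphi_0=\gamma_0\varphi_0,\qquad\gamma_0>0 .$$
Put $\varphi_1=\varphi_0+\ve_0\varphi_0^2$. Since $\varphi_0'(t_\pm)\ne0$, for small $\ve_0>0$ we have
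$$a\varphi_1''+(1-\xi^2b_\eta)\varphi_1\ge\gamma_0\varphi_0-C\ve_0\varphi_0^2+2\ve_0\varphi_0'^2\ge c_0>0 .$$
Now define
$$Q=\ve_1\Big(\ve_2\big(\xi^2+y(\pi-y)\big)-\varphi_1(t)\sin y\Big).$$
Choose $0<\ve_2\le c_0/\pi$ so small that $Q$ is negative somewhere, and then $\ve_1>0$ so small that $\xi|Q_y|\le\eta$. Every admissible $b$ then satisfies $b\le b_\eta$. Using $y(\pi-y)\le\pi\sin y$, we obtain
$$\mathcal L_bQ\le\ve_1\big(-\ve_2\xi^2+(\pi\ve_2-c_0)\sin y\big)\le-\ve_1\ve_2\xi^2 .$$
Moreover $Q$ is $C^1$, piecewise $C^2$, and positive on $\partial\mathcal R$. So it is a barrier.

Take $M$ so large that \eqref{M} holds and $Q\ge-MP(\pi-y)$. A fixed integer $j$ with $jT\ge t_+$ is a site for all large $R$. Proposition \ref{fix}, with $P_0=0$ and $S_+=\{j\}$, gives an eigenfunction with $u_\theta\le0$ and $u_\theta\not\equiv0$ in $\Sigma$, whenever $|k/R-\xi|\le\delta$. Finitely many of these intervals cover $I$, and the first assertion follows.

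By \eqref{four}, $u_k\not\equiv0$, so the group of rotations preserving $u$ has order exactly $k$. Different values of $k$ therefore give different classes. Take $I$ of positive length and $R=3Ci$, with $i$ a large integer. The windows $|\sqrt\mu-R|\le C$ are disjoint, and the $i$-th contains at least $c\,i$ classes. Summing over $i$ gives $\mathcal N(\mu)\ge c\mu$.
\end{proof}

\end{document}
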